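\documentclass[leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\ad{\mathrm{ad}}
\def\L{\mathbb L}
\def\Q{\mathbb Q}

\begin{document}

\title{A Direct Computation of Sullivan's Model for the Interval}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Parent and Tanr\'e proved that Sullivan's inductive Lie model of the interval is given by the closed formula of Lawrence and Sullivan. We give a simpler proof, in which a single contraction computes the differential from the flatness of the endpoints. It uses no homology, no recurrence for the Bernoulli numbers, and not even the fact that the closed formula has square zero.
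\end{abstract}

\maketitle

The subject of this note is the Lie algebra attached to the three cells of an interval. We work over $\Q$, with the Koszul sign rule. Let $\L(a,b,x)$ be the free graded Lie algebra on two generators $a$, $b$ of degree $-1$, which stand for the endpoints, and one generator $x$ of degree $0$, which stands for the edge. Its completion with respect to bracket length is written
$$L=\widehat{\L}(a,b,x).$$
The \emph{linear part} of an element is its component of length one, and $L^{\geq k}$ is the ideal of series whose terms have length at least $k$. Derivations act on series term by term. A \emph{differential} is a derivation $\partial$ of degree $-1$ and square zero. An element $c$ of degree $-1$ is \emph{flat} if $\partial c=-\frac12[c,c]$.

In his appendix to \cite{TZ}, Sullivan builds a differential on $L$, one bracket length at a time, from the cellular boundary and an approximation of the diagonal. The outcome is the \emph{inductive model}; its construction is recalled in Section~\ref{sec:inductive}.

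Lawrence and Sullivan \cite{LS} require instead that $a$ and $b$ be flat and that the gauge flow of $x$ carry $a$ to $b$ at time $1$. This leads them to
\begin{equation}\label{eq:LS}
\partial x=\ad_x(b)+\frac{\ad_x}{e^{\ad_x}-1}(b-a)
=\ad_x(b)+\sum_{i\geq0}\frac{B_i}{i!}\,\ad_x^i(b-a),
\end{equation}
where the Bernoulli numbers are defined by $t/(e^t-1)=\sum_{i\geq 0} B_it^i/i!$. This is the \emph{geometric model}. They conjectured the following statement, which is due to Parent and Tanr\'e \cite{PT}.

\begin{maintheorem}
Sullivan's inductive construction, applied to the interval, yields the geometric model.
\end{maintheorem}

The idea of our proof is to solve for $b$ in terms of $\partial x$, rather than for $\partial x$ in terms of $b$. In Section~\ref{sec:inductive} we expand $b$ in the letters $a$, $x$ and $\partial x$. In Section~\ref{sec:derivations} we find a derivation which counts the letters $x$ and $\partial x$, and whose value on $b$ is given by flatness. In Section~\ref{sec:main} we read off that the expansion is an exponential series, which ends the proof. Section~\ref{sec:existence} is a complement: the same derivation shows that both models exist and gives Euler's formula for the Bernoulli numbers.

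The proof in \cite{PT} expands $\partial^2x$ in a basis of brackets and recognizes Euler's formula in one coordinate. The simplest earlier proof that we know is that of Buijs, F\'elix, Murillo and Tanr\'e \cite[Theorem~1.4]{BFMT1}, to whom the general statement of Theorem~\ref{thm:formula} below is due; see also \cite[Proposition~2.2]{BFMT2} for a related uniqueness argument. They compare the given differential with (\ref{eq:LS}) by induction on length, the first discrepancy being a cycle for the linear part of the differential. This comparison is brief, but it rests on two theorems: that (\ref{eq:LS}) has square zero, which is proved in \cite{LS} by following the curvature along a flow, and that homology commutes with the free Lie algebra functor. The argument below needs neither of them, and it produces (\ref{eq:LS}) without knowing it in advance.

Two of its ingredients have antecedents. The generators $a$, $x$, $\partial x$ appear in \cite[Theorem~2.3]{BFMT3}, where the geometric model is recovered by exponentiating the commutator of $\partial$ with a derivation sending $a$ to $x$. That commutator kills $x$ and $\partial x$, whereas ours fixes them and is not exponentiated. Our contraction is an algebraic version of the classical computation of Maurer--Cartan forms in canonical coordinates, in which the structure equation is integrated along rays \cite[Chapter~V]{Ch}.

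\section{The shape of Sullivan's inductive differential}\label{sec:inductive}

With the signs of \cite{PT}, the inductive differential is a sum $\partial=\sum_{n\geq0}\partial_n$, where $\partial_n$ raises bracket length by $n$. The boundary and the diagonal give
\begin{gather*}
\partial_0a=\partial_0b=0,\qquad \partial_0x=b-a,\\
\partial_1a=-\tfrac12[a,a],\qquad \partial_1b=-\tfrac12[b,b],\qquad \partial_1x=\tfrac12[x,a+b].
\end{gather*}
For $n\geq2$, one chooses $\partial_n$ so that $(\partial_0+\dots+\partial_n)^2$ takes values in $L^{\geq n+2}$; in the limit, $\partial^2=0$. The differential of a cell may involve only the cells of its closure, so $\partial_na=\partial_nb=0$ for $n\geq 2$, for degree reasons. Whatever the choices, $\partial$ is therefore a differential such that
\begin{equation}\label{eq:hyp}
a\text{ and }b\text{ are flat, and }\partial x\text{ has linear part }b-a.
\end{equation}
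This is all that the proof will use. From now on we write $z=\ad_x$.

\begin{proposition}\label{prop:shape}
Let $y\in L_{-1}$ have linear part $b-a$. Then
$$y=P(z)\,a+Q(z)\,b$$
for power series $P$, $Q$ with $P(0)=-1$ and $Q(0)=1$. Moreover $L_{-1}=\prod_{n\geq0}W_n$, where
$$W_0=\Q\,a,\qquad W_n=\Q\,z^na\oplus\Q\,z^{n-1}y\quad(n\geq1),$$
and the component of $b$ in $W_0$ is $a$.
\end{proposition}

\begin{proof}
In a bracket of degree $-1$, exactly one letter differs from $x$. Since $[x,x]=0$, such a bracket is a multiple of some $z^na$ or $z^nb$. These elements are independent: in the tensor algebra they equal $x^na$ and $x^nb$, up to words ending in $x$. Thus $L_{-1}$ is a free $\Q[[z]]$-module with basis $(a,b)$, which gives $P$ and $Q$. As $Q$ is invertible, $(a,y)$ is also a basis, and $b=-(P/Q)\,a+(1/Q)\,y$, where $-P/Q$ has constant term $1$.
\end{proof}

\section{Two derivations of $\widehat{\L}(a,b,x)$}\label{sec:derivations}

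Let $\partial$ be a differential on $L$ such that $a$ is flat and $y=\partial x$ has linear part $b-a$. Let $\iota$ be the derivation of degree $+1$ defined by
$$\iota a=0,\qquad \iota b=x,\qquad \iota x=0,$$
and set $\theta=\partial\iota+\iota\partial$. Being a graded commutator of derivations, $\theta$ is a derivation of degree $0$.

\begin{proposition}\label{prop:theta}
We have $\theta a=0$, $\theta x=x$ and $\theta y=y$. Consequently, $\theta$ is multiplication by $n$ on $W_n$. If $b$ is flat, then
\begin{equation}\label{eq:key}
\theta b=y-zb.
\end{equation}
\end{proposition}

\begin{proof}
Since $\iota x=0$, the map $\iota$ commutes with $z$. Since $zx=0$, this gives
$$\iota y=P(z)\,\iota a+Q(z)\,\iota b=Q(z)\,x=x.$$
Using $\partial y=\partial^2x=0$, we obtain
$$\theta a=-\tfrac12\,\iota[a,a]=0,\qquad \theta x=\iota y=x,\qquad \theta y=\partial\iota y=y.$$
By the Leibniz rule, $\theta$ multiplies a bracket in $a$, $x$, $y$ by its total number of letters $x$ and $y$. This number is $n$ for both $z^na$ and $z^{n-1}y$. Finally, if $b$ is flat,
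\[
\theta b=\partial x-\tfrac12\,\iota[b,b]=y-\tfrac12\bigl([x,b]-[b,x]\bigr)=y-zb.\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

The inductive differential satisfies (\ref{eq:hyp}), so it already agrees with the geometric one on $a$ and $b$. The next statement completes the proof.

\begin{theorem}\label{thm:formula}
If a differential $\partial$ on $L$ satisfies {\rm(\ref{eq:hyp})}, then $\partial x$ is given by~{\rm(\ref{eq:LS})}.
\end{theorem}

\begin{proof}
Put $y=\partial x$ and write $b=a+b_1+b_2+\cdots$ with $b_n\in W_n$, by Proposition~\ref{prop:shape}. As $z$ maps $W_{n-1}$ into $W_n$, the components of (\ref{eq:key}) are
$$b_1=y-za,\qquad n\,b_n=-z\,b_{n-1}\quad(n\geq2).$$
Hence
\begin{equation}\label{eq:exp}
b-a=\sum_{n\geq1}\frac{(-z)^{n-1}}{n!}\,(y-za)=\frac{1-e^{-z}}{z}\,(y-za).
\end{equation}
The power series $(1-e^{-z})/z$ is invertible, so (\ref{eq:exp}) is equivalent to
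\[
y=za+\frac{z}{1-e^{-z}}\,(b-a)=zb+\frac{z}{e^z-1}\,(b-a).\qedhere
\]
\end{proof}

\section{Existence of the models and Euler's formula}\label{sec:existence}

The two models are constructed in \cite{TZ} and \cite{LS}. To make this note independent of those papers, we recover their existence from $\theta$. The first proof is the curvature argument of \cite{LS}, with $\theta$ in place of the time derivative and with the generators of \cite{BFMT3}.

\begin{proposition}\label{prop:exists}
There is a differential on $L$ satisfying {\rm(\ref{eq:LS})} and {\rm(\ref{eq:hyp})}.
\end{proposition}

\begin{proof}
Let $y$ be the right-hand side of (\ref{eq:LS}). The endomorphism of $L$ which fixes $a$ and $x$ and sends $b$ to $y$ has invertible linear part. It is therefore bijective on each $L^{\geq k}/L^{\geq k+1}$, hence on $L$. So we may take $a$, $x$, $y$ as free generators and define a derivation by
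$$\partial a=-\tfrac12[a,a],\qquad \partial x=y,\qquad \partial y=0.$$
Since $[a,[a,a]]=0$, the derivation $\partial^2$ vanishes on the generators, and $\partial$ is a differential. It remains to show that $R=\partial b+\frac12[b,b]$ is zero.

Our choice of $y$ is equivalent to (\ref{eq:exp}). Applying $\theta$ to (\ref{eq:exp}) and using the first part of Proposition~\ref{prop:theta}, we get $\theta b=e^{-z}(y-za)=y-zb$. As $\theta$ commutes with $\partial$,
$$\theta R=\partial(y-zb)+[y-zb,b]=-[y,b]-z\,\partial b+[y,b]-\tfrac12\,z[b,b]=-zR.$$
Let $R_n$ be the part of $R$ with $n$ letters from $\{x,y\}$. Then $nR_n=-zR_{n-1}$ for $n\geq1$. Since $\partial$ preserves the number of these letters, $R_0=\partial a+\frac12[a,a]=0$. Thus $R=0$.
\end{proof}

\begin{corollary}
At each stage $n\geq2$ of Sullivan's construction for the interval there is exactly one admissible choice, namely $\partial_nx=\frac{B_n}{n!}\,\ad_x^n(b-a)$.
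\end{corollary}

\begin{proof}
The differential of Proposition~\ref{prop:exists} begins with the prescribed $\partial_0$ and $\partial_1$, so its truncations are admissible. Conversely, let $D=\partial_0+\dots+\partial_n$ be admissible. Then $D$ induces a differential on $L/L^{\geq n+2}$, and $\iota$ also passes to this quotient. Its part of degree $-1$ is free over $\Q[z]/(z^{n+1})$ on $a$ and $b$. The proof of Theorem~\ref{thm:formula} applies over this ring and shows that $Dx$ agrees with (\ref{eq:LS}) modulo $L^{\geq n+2}$.
\end{proof}

\begin{remark}
Euler's formula, which is an input in \cite{PT}, is here one coordinate of the equation $\theta y=y$. Indeed, $\theta x=x$ implies $\theta(F(z)u)=zF'(z)u+F(z)\theta u$ for every power series $F$ and every $u\in L$. In the basis $(a,b)$, the coefficient of $a$ in $\theta y=y$ therefore reads $zP'+PQ=P$, by (\ref{eq:key}). Theorem~\ref{thm:formula} gives $P=-B$ and $Q=z+B$, where $B=z/(e^z-1)$. Hence $zB'+B^2+zB=B$, that is,
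$$-n\,B_n=\sum_{k=1}^n\binom nk B_k\,B_{n-k}+n\,B_{n-1}\qquad(n\geq1).$$
\end{remark}

\end{document}
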